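\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finding the quantum limit to the temporal coherence of an atom laser beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest linewidth of an ideal laser beam, a coherent wave with a diffusing phase, that a source holding $\mu$ atoms on average can emit without an external phase reference. The coherence of such a beam is at most $4\mu(\mu+1)$, whereas the best previous bound was of order $\mu^4$. An explicit source is exactly optimal for every flux and linewidth. If the beam need only be ideal up to a fixed error in trace distance over one coherence time, the optimal coherence is of order $\mu^4/\ln^2\mu$.
\end{abstract}

\maketitle

\noindent
The time over which a matter wave keeps its phase decides how well it can serve in interferometry. For an atom laser this time was first probed by K\"ohl, H\"ansch, and Esslinger, who let a beam interfere with its own reflection \cite{Kohl}. They found a width of 700\,Hz, set by the 1.5\,ms duration of the beam, and so bounded the phase noise of the condensate from above. Pumping of an atom laser \cite{Robins} and continuous Bose-Einstein condensation \cite{Chen} have since been achieved. Once the duration is no longer an obstacle, thermal noise \cite{Graham} and interactions \cite{Thomsen} are expected to set the linewidth. Both depend on the design of the source, and one may ask what limit remains for the best design.

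The standard of comparison is the \emph{ideal beam}, a coherent state of flux $F$ whose phase diffuses at rate $\ell$. Its line is a Lorentzian of full width $\ell$. Its coherence, the occupation of its most populated mode, is $C=4F/\ell$. A conventional laser storing $\mu$ particles has $C$ of order $\mu^2$ \cite{ST,Wiseman99}. Baker \emph{et al.} proved the Heisenberg limit $C\lesssim2.9748\,\mu^4$ for beams whose first two Glauber correlation functions are close to ideal, and found a model with this scaling \cite{Baker}. Further sources beyond $\mu^2$ have been proposed \cite{Liu,Ostrowski23,Somech}, and beams far from ideal can even have exponentially large coherence \cite{Cascade}. For beams that are ideal to all orders, Ostrowski \emph{et al.} obtained $C\lesssim1.1156\,\mu^4$ and gave evidence that the fourth power can still be reached \cite{Ostrowski25}. To our knowledge this is the best bound for the ideal beam.

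Here we find the exact limit for this beam, which turns out to be quadratic in $\mu$. We also find, up to a constant factor, the limit for beams that only approximate it. The work is theoretical and reports no new measurement. As in Refs.~\cite{Kohl,Baker}, we compare an earlier part of the beam with a later part. The source is the only link between them, and it cannot hold a negative number of atoms. Earlier bounds used this to limit the mean square error of a phase comparison. We use it to limit the full quantum state of the beam.

The beam is a single-channel field with $[\hat b(t),\hat b^\dagger(t')]=\delta(t-t')$, in a frame rotating at the carrier frequency. The ideal beam is the mixture of coherent states with amplitudes
\begin{equation}
\beta(t)=\sqrt F\,e^{i\phi(t)} .
\end{equation}
Here $\phi(0)$ is uniform on the circle, and $\phi(t)-\phi(0)$ is an independent two-sided Brownian motion of variance $\ell|t|$. We write $\mathbb E$ for classical averages and put
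\[
R=\sqrt{F/\ell},\qquad C=4R^2 .
\]

By a \emph{source} we mean any device that obeys the endogenous phase condition of Ref.~\cite{Baker}, in the following form. It has a number operator $\hat n$ with non-negative integer eigenvalues, and $\mu=\langle\hat n\rangle$. The beam after any time $t_0$ is produced from the state of the source at $t_0$ by a quantum channel. The Heisenberg-picture map $\Phi$ of this channel satisfies
\begin{equation}
\Phi\big(e^{i\theta\hat N}Oe^{-i\theta\hat N}\big)=e^{i\theta\hat n}\,\Phi(O)\,e^{-i\theta\hat n},
\label{cov}
\end{equation}
where $\hat N$ counts the atoms in the later beam. The earlier beam, which may be entangled with the source, is left untouched. For atoms, Eq.~(\ref{cov}) follows from number conservation if the pump reservoir is uncorrelated with the source and the earlier beam and has no coherence between different atom numbers. The source may contain any number of modes, any interactions, feedback, and unlimited memory that carries no atom number.

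Our first result is exact. Define
\begin{equation}
\pi_n=\frac{1}{I_0(2R)}\frac{R^{2n}}{(n!)^2},\qquad n=0,1,2,\dots,
\end{equation}
where $I_k$ is a modified Bessel function. \emph{Every source of the ideal beam satisfies}
\begin{equation}
P(\hat n\ge m)\ \ge\ \sum_{n\ge m}\pi_n\qquad\text{for all } m,
\label{dom}
\end{equation}
\emph{and therefore}
\begin{equation}
\ell\ \ge\ \frac{F}{\langle\hat n^2\rangle},\qquad
\mu\ \ge\ R\,\frac{I_1(2R)}{I_0(2R)} .
\label{exact}
\end{equation}
\emph{For every $F,\ell>0$ there is a stationary source of the ideal beam that attains all these bounds.}

Equation (\ref{exact}) follows from Eq.~(\ref{dom}) by taking moments. Since $n^2\pi_n=R^2\pi_{n-1}$, the second moment of $\pi$ is $R^2$. Its mean obeys $\mu_\pi=R^2\sum_n\pi_n/(n+1)\ge R^2/(\mu_\pi+1)$ by convexity, and also $\mu_\pi\le R$. The largest coherence of an ideal beam thus satisfies
\begin{equation}
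4\mu^2\le C_{\max}\le4\mu(\mu+1).
\label{quad}
\end{equation}

Our second result allows an error $0<\epsilon<1$. Consider the stationary sources whose beam, on an interval of length $1/\ell$, is within trace distance $\epsilon$ of the ideal beam. This means that no event in any measurement on the interval changes its probability by more than $\epsilon$. Let $\mu_\epsilon$ be the infimum of $\mu$ over these sources, and let $\Lambda=\ln(R/\epsilon)$. \emph{For $R\ge1$,}
\begin{equation}
\mu_\epsilon\le\min\Big\{R,\ \sqrt{2R(\Lambda+\ln2)}+3\Big\}.
\label{up}
\end{equation}
\emph{If $R\to\infty$ and $\Lambda/R\to0$, then}
\begin{equation}
\mu_\epsilon\ge\Big[(1-\epsilon)\frac{\sqrt{6/5}}{\pi}-o(1)\Big]\sqrt{R\Lambda}.
\label{low}
\end{equation}

For $\epsilon\le1/2$, Eq.~(\ref{low}) gives $\mu_\epsilon\ge0.1\sqrt{R\Lambda}$ whenever $R$ is large and $\Lambda/R$ is below some constant. Reducing $\epsilon$ further cannot reduce $\mu_\epsilon$. Hence $\mu_\epsilon$ is of order $\min\{R,\sqrt{R\Lambda}\}$ throughout. Equivalently, for large $\mu$ the most coherent ideal beam that can be imitated has
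\begin{equation}
C_{\max}=\Theta\Big(\max\Big\{\mu^2,\ \frac{\mu^4}{\ln^2(\mu/\epsilon)}\Big\}\Big),
\label{cross}
\end{equation}
uniformly in $\epsilon\le1/2$.

We begin the derivation with an identity that relates phase diffusion to a queue. Take the beam emitted in $0\le t\le T$, and label its points by the reversed time $s=T-t$. A configuration of atoms is a finite set $X\subset[0,T]$. Let $|X|$ be its size and $X(s)$ the number of its points up to $s$. Integration over configurations includes the sum over their size. For a given phase history, the wave function of the ideal beam is $\sqrt{p(X)}\,e^{i|X|\phi(0)}e_X$, where
\begin{equation}
p(X)=F^{|X|}e^{-FT},\quad
e_X=e^{i\int_0^TX(T-t)\,d\phi(t)} .
\end{equation}

Now regard $X$ as the arrival times at a queue which initially holds $r$ customers. When $n$ customers are present, one of them leaves at total rate $\ell n^2$. If $Z$ is the set of departure times, the occupation is $n_X(s)=r+X(s)-Z(s)$. The square root of the probability density of $Z$ is
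\begin{equation}
\psi_{r,X}(Z)=e^{-\frac\ell2\int_0^Tn_X^2ds}\prod_{z\in Z}\sqrt\ell\;n_X(z^-).
\end{equation}
For two arrival sets $X$ and $Y$, the difference $n_X-n_Y=X(s)-Y(s)$ does not depend on $Z$. Write $n_X^2+n_Y^2=(n_X-n_Y)^2+2n_Xn_Y$. The product $\psi_{r,X}\psi_{r,Y}$ is then a constant times the probability density of departures at rate $\ell n_Xn_Y$. That density integrates to one, so for every $r$
\begin{equation}
\langle\psi_{r,X},\psi_{r,Y}\rangle
=e^{-\frac\ell2\int_0^T[X(s)-Y(s)]^2ds}
=\mathbb E\,e_X^*e_Y .
\label{gram}
\end{equation}
The last equality is the Gaussian average over $\phi$.

The optimal source is a single mode with the master equation $\dot\rho=\mathcal D[G]\rho+\mathcal D[L]\rho$, where $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$ and
\begin{equation}
G|n\rangle=\sqrt F\,|n+1\rangle,\qquad
L|n\rangle=\sqrt\ell\;n\,|n-1\rangle .
\label{model}
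\end{equation}
The operator $L$ feeds the beam through the usual coupling to a vacuum field, and $G$ couples to a separate pump reservoir. Both change $n$ by a definite amount, so Eq.~(\ref{cov}) holds. The gain is Wiseman's unstimulated gain \cite{Wiseman99}. The loss rate is quadratic in $n$, as in the Markov chains that O'Connell has connected with the Toda lattice \cite{OConnell}.

The populations follow a birth-death chain with rates $F$ and $\ell n^2$. This chain is ergodic and in detailed balance with $\pi$, which is the number distribution of a Barut-Girardello state \cite{BG}. The sums $\sum_n|\rho_{n,n+k}|$ decay at least as fast as $e^{-\ell k^2t/2}$. The stationary state is therefore unique and equal to $\sum_n\pi_n|n\rangle\langle n|$.

To find the emitted beam, purify this state with a register that records the initial number. The jump operators have non-negative matrix elements, and the evolution between jumps is diagonal and positive. The joint wave function of register, reservoir, beam, and source is thus the square root of the probability density of the corresponding birth-death path. By detailed balance we may read the path backwards from its final occupation $r$. Emissions then become arrivals at rate $F$, and pump events become departures at rate $\ell n^2$. The wave function is
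\begin{equation}
\sqrt{\pi_r\,p(X)}\;\psi_{r,X}(Z),
\label{pure}
\end{equation}
with the register in the state $r+|X|-|Z|$. Tracing out everything but the beam and using Eq.~(\ref{gram}) gives
\begin{equation}
\rho_{\rm beam}(X,Y)=\delta_{|X|,|Y|}\sqrt{p(X)p(Y)}\;\mathbb E\,e_Xe_Y^* .
\end{equation}
This is exactly the ideal beam, for every $T$.

To show that no source does better, we need a test on the beam that reveals a shortage of stored atoms. Say that a bounded operator $M$ on the earlier and later beam \emph{raises $\hat N$ by at least $m$} if $e^{i\theta\hat N}Me^{-i\theta\hat N}$ has no Fourier component $e^{ik\theta}$ with $k<m$. By Eq.~(\ref{cov}), $\Phi(M)$ then raises $\hat n$ by at least $m$. Let $\Pi$ project onto $\hat n<m$. Because $\hat n\ge0$, we have $\Pi\,\Phi(M)=0$. The Schwarz inequality $\Phi(O^\dagger O)\ge\Phi(O)^\dagger\Phi(O)$ for unital completely positive maps \cite{Choi} now yields
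\begin{align}
&\Phi\big((1-M)^\dagger(1-M)\big)\nonumber\\
&\qquad\ge[1-\Phi(M)]^\dagger\,\Pi\,[1-\Phi(M)]=\Pi .
\label{test}
\end{align}
In words, if $m$ or more atoms can be moved into the later beam while hardly changing the state, the source rarely holds fewer than $m$. We set $t_0=0$ and find the best $M$ in three steps. The argument is a many-particle analogue of the minimum-delay property of minimum-phase filters \cite{Robinson}.

Firstly, write $\psi_Y=\psi_{0,Y}$. We claim that, for every $s_0$ and $j$, the functions $\psi_Y$ with $Y\subset(s_0,T]$ and $|Y|\le j$ span a dense subspace of the square-integrable functions on $\{Z\subset(s_0,T]:|Z|\le j\}$. They lie in this space because no customer leaves before arriving. The case $j=0$ is trivial, and we proceed by induction.

Take $s_0<x<x'<s_1$ and $Y\subset(s_1,T]$ with $|Y|\le j-1$. A customer who arrives at $x$ has either left by $x'$ or is still there. Hence
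\begin{equation}
\psi_{\{x\}\cup Y}-e^{-\ell(x'-x)/2}\psi_{\{x'\}\cup Y}=g_{x,x'}\otimes\psi_Y ,
\end{equation}
where $g_{x,x'}(z)=\sqrt\ell\,e^{-\ell(z-x)/2}$ for $x<z<x'$ and vanishes elsewhere. The functions $g_{x,x'}$ span a dense subspace of $L^2(s_0,s_1)$. By the induction hypothesis, the closed span therefore contains every function of configurations with exactly one point before $s_1$ and at most $j-1$ points after it. Letting $s_1$ run through the rationals covers all configurations with $1\le|Z|\le j$, and $\psi_\emptyset$ supplies the empty one. This proves the claim.

Let $V_j$ be the closed span of the random variables $e_Y$ with $|Y|\le j$, and put $V_j=\{0\}$ for $j<0$. By Eq.~(\ref{gram}) the map $e_Y\mapsto\psi_Y$ extends to an isometry. The claim then gives
\begin{align}
\operatorname{dist}^2(e_X,V_{|X|-m})&=\int_{|Z|>|X|-m}\psi_X(Z)^2\,dZ\nonumber\\
&=P\big(n_X(T)<m\big)
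\label{dist}
\end{align}
for a queue that starts empty.

Secondly, let $|v\rangle$ be the later beam with its initial phase removed, so that its wave function is $\sqrt{p(X)}\,e_X$. Let $A$ be a finite sum of operators $|\chi\rangle\langle\chi'|$, where $\chi$ and $\chi'$ have definite atom numbers $k$ and $j\le k-m$. Each term maps $|v\rangle$ to $|\chi\rangle$ times the random variable $\langle\chi'|v\rangle$. Since $e_Y$ is continuous in $Y$ in mean square, these variables span a dense subspace of $V_{k-m}$, and $\chi$ is arbitrary. We can therefore approximate the orthogonal projection of every $e_X$ onto $V_{|X|-m}$. Averaging Eq.~(\ref{dist}) with the Poisson density $p(X)$ gives
\begin{equation}
\inf_A\ \mathbb E\,\big\|(1-A)|v\rangle\big\|^2=q_m(T).
\label{inf}
\end{equation}
Here $q_m(T)$ is the probability that the chain with rates $F$ and $\ell n^2$, started at zero, is below $m$ at time $T$.

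Thirdly, the earlier beam supplies the initial phase. Split $A=\sum_{d\ge m}A_d$, where $A_d$ adds exactly $d$ atoms, and put
\begin{equation}
M=\sum_d\hat c^{\,d}\otimes A_d,\qquad
\hat c=\frac1{\delta\sqrt F}\int_{-\delta}^0\hat b(t)\,dt .
\end{equation}
Each coherent state in the mixture is an eigenvector of $\hat c$. The eigenvalue has modulus at most one and tends to $e^{i\phi(0)}$ as $\delta\to0$. The later beam is in the state $e^{i\phi(0)\hat N}|v\rangle$, and
\[
\sum_de^{id\phi(0)}A_d\,e^{i\phi(0)\hat N}=e^{i\phi(0)\hat N}A .
\]
By dominated convergence, $\langle(1-M)^\dagger(1-M)\rangle$ tends to $\mathbb E\|(1-A)|v\rangle\|^2$.

The operator $\hat c$ is unbounded, so we apply Eq.~(\ref{test}) with a cutoff on the atom number in its mode, and remove the cutoff before letting $\delta\to0$. Dominated convergence applies again, since the cutoff cannot increase the norm of $\hat c^{\,d}$ acting on a vector. Equations (\ref{test}) and (\ref{inf}) now give
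\begin{equation}
P(\hat n<m)\le q_m(T).
\end{equation}
This holds even for a beam of finite duration, provided it is ideal from just before $t=0$ until $T$. As $T\to\infty$, ergodicity gives $q_m(T)\to\sum_{n<m}\pi_n$. This proves Eq.~(\ref{dom}) and completes the first result.

A finite tolerance lets us discard the rarely occupied bottom of the ladder in Eq.~(\ref{model}). Put
\[
w=\big\lceil\sqrt{2R\ln(2R/\epsilon)}\,\big\rceil,\qquad n_0=\lfloor R\rfloor-w .
\]
The exact source has $\mu\le R$, which already gives Eq.~(\ref{up}) if $n_0\le0$. Otherwise we delete the levels below $n_0$, set $L|n_0\rangle=0$, and let level $n$ hold $n-n_0$ atoms. The stationary distribution is $\pi$ conditioned on $n\ge n_0$. For $n=\lfloor R\rfloor-i$ we have $\pi_{n-1}/\pi_n=n^2/R^2\le e^{-2i/R}$, and so
\begin{equation}
\pi_{n_0-1}\le\pi_{\lfloor R\rfloor}\,e^{-w^2/R}\le\pi_{\lfloor R\rfloor}\,\frac{\epsilon^2}{4R^2}.
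\label{tail}
\end{equation}

The original chain starts below $n_0$ with probability at most $R\pi_{n_0-1}$. Its expected number of steps from $n_0$ to $n_0-1$ in a time $1/\ell$ is $R^2\pi_{n_0-1}$. It therefore stays at or above $n_0$ with probability at least $1-\epsilon^2/2$. On these paths the density of the truncated chain is at least that of the original. Both joint wave functions are square roots of path densities, as in Eq.~(\ref{pure}), so their overlap is at least $1-\epsilon^2/2$. Their trace distance, and with it that of the beams, is at most $\epsilon$. Finally, by Eq.~(\ref{tail}) the conditioned second moment of $n$ is
\[
R^2\Big(1+\frac{\pi_{n_0-1}}{\sum_{n\ge n_0}\pi_n}\Big)\le R^2+\frac14 .
\]
The mean of $n-n_0$ is thus at most $w+2$, which proves Eq.~(\ref{up}).

The converse, Eq.~(\ref{low}), needs a test whose norm is controlled. Divide the interval of length $1/\ell$ into $K=\lfloor R/2\rfloor$ windows of length $2\tau$, with $\tau=1/(R\ell)$, ignoring any remainder. Following Ref.~\cite{Baker}, measure the flat mode of each half window by heterodyne detection. Call the outcomes $\alpha_-$ and $\alpha_+$ for the earlier and later half, and let $\vartheta=\arg(\alpha_-/\alpha_+)\in(-\pi,\pi]$.

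For the ideal beam $\vartheta$ has nearly Gaussian tails. Let $\tilde\phi$ be the phase relative to its value at the center of the window. Up to a common phase factor,
\begin{equation}
\frac{\alpha_\pm}{\sqrt R}=\frac1\tau\int_\pm e^{i\tilde\phi}\,dt+\frac{\xi_\pm}{\sqrt R},
\end{equation}
with independent circular Gaussian variables $\xi_\pm$ and $\mathbb E|\xi_\pm|^2=1$. The part $\gamma$ of $\vartheta$ that is linear in $\tilde\phi$ and $\xi_\pm$ is Gaussian, with variance $2\ell\tau/3+1/R=5/(3R)$. Let $\zeta$ be the largest of $\sup|\tilde\phi|$ and $|\xi_\pm|/\sqrt R$. Then $|\vartheta-\gamma|\le\kappa\zeta^2$ for an absolute constant $\kappa$. This follows from Taylor's theorem for small $\zeta$, and from $|\vartheta-\gamma|\le\pi+4\zeta$ otherwise. The Brownian maximal inequality and the Gaussian tails of $\xi_\pm$ give $P(\zeta>y)\le6e^{-Ry^2/2}$.

Fix $0<\eta<1$ and put $a=\frac3{10}(1-\eta)^2R$. If $|\vartheta|>y$, then $|\gamma|>(1-\eta)y$ or $\kappa\zeta^2>\eta y$. Consequently
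\begin{equation}
P_{\rm ideal}(|\vartheta|>y)\le8e^{-ay^2},\qquad0\le y\le\eta/\kappa .
\label{gauss}
\end{equation}

A spectrum that is bounded below is known to restrict the decay of tails \cite{Khalfin}, and tails in phase estimation have been studied by Fourier methods \cite{Imai}. To exploit this we construct a function of $\vartheta$ that contains only high frequencies and yet is close to one wherever the ideal beam has appreciable weight. Let $y_0=\sqrt{\Lambda/a}$, which tends to zero, while $\Lambda\to\infty$. Define
\begin{align}
u(y)&=(1-\eta)\,a\,\big[\min(y^2,y_0^2)-\eta^2y_0^2\big]_+ ,\\
Q(z)&=\exp\Big[\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{iy}+z}{e^{iy}-z}\,u(y)\,dy\Big],
\end{align}
where $[\,\cdot\,]_+$ is the positive part. The function $Q$ is bounded and analytic in the unit disk, and $|Q(e^{i\vartheta})|^2=e^{u(\vartheta)}$. For $|\vartheta|\le\eta y_0/2$, combining $y$ with $-y$ gives
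\begin{align}
\ln Q(e^{i\vartheta})&=-\frac{i\sin\vartheta}{4\pi}\int_0^\pi\frac{u(y)\,dy}{\sin^2(y/2)-\sin^2(\vartheta/2)}\nonumber\\
&=-im_0\vartheta\,\big[1+O(\vartheta^2/y_0^2)\big].
\label{phase}
\end{align}
Constants may depend on $\eta$, and
\begin{align}
m_0&=\frac1{4\pi}\int_0^\pi\frac{u(y)\,dy}{\sin^2(y/2)}
=\frac1\pi\int_0^\infty\frac{u'(y)}{y}\,dy+O(\Lambda)\nonumber\\
&=\Big[(1-\eta)^3\frac{\sqrt{6/5}}{\pi}+o(1)\Big]\sqrt{R\Lambda}.
\label{m0}
\end{align}
Put $m=\lfloor m_0\rfloor$. The function $f(\vartheta)=e^{im\vartheta}Q(e^{i\vartheta})$ has no frequencies below $m$. We give each window the score
\begin{equation}
S=|1-f(\vartheta)|^2\le4e^{u(\vartheta)}\le B,\qquad B=4e^{(1-\eta)\Lambda}.
\end{equation}

The mean score $\bar S$ of the ideal beam tends to zero. To see this, let $y_1=\Lambda^{1/8}/\sqrt R$, so that $y_1/y_0\to0$. For $|\vartheta|\le y_1$, Eq.~(\ref{phase}) shows that $f$ has modulus one and a phase of order at most $y_1+m_0y_1^3/y_0^2=O(y_1+\Lambda^{-1/8})$. By Eq.~(\ref{gauss}), the remaining outcomes contribute at most
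\begin{align}
&32e^{-ay_1^2}+32\int_{\eta y_0}^{y_0}u'(y)\,e^{u(y)-ay^2}dy\nonumber\\
&\qquad\le32e^{-ay_1^2}+\frac{32}\eta\,e^{-\eta^3\Lambda}\ \to\ 0 .
\end{align}

A source with too few atoms cannot keep its scores this low. Let $dE(\vartheta)$ be the operator measure of the measurement in one window, and take $t_0$ at its center. The operator $M=\int f\,dE$ raises $\hat N$ by at least $m$. The Schwarz inequality gives $\int S\,dE\ge(1-M)^\dagger(1-M)$, so by Eq.~(\ref{test})
\begin{equation}
\Phi\Big(\int S\,dE\Big)\ge\Pi .
\label{score}
\end{equation}
Both sides act trivially on the preceding windows. The inequality therefore survives multiplication by the positive operator of any event observed there.

Let $S_1,\dots,S_K$ be the scores in order of time, and put $h=\bar S^{1/2}$. We add scores until their sum first exceeds $hK$:
\begin{equation}
W=\frac1K\sum_{j=1}^KS_j\,\mathbf 1\Big\{\sum_{i<j}S_i\le hK\Big\}\le h+\frac BK .
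\end{equation}
Let $\mathcal A$ be the event $\sum_jS_j>hK$. Each indicator vanishes only within $\mathcal A$, so Eq.~(\ref{score}) and stationarity give
\[
\mathbb E\,W\ge P(\hat n<m)-P(\mathcal A).
\]
For the ideal beam, $\mathbb E\,W\le\bar S$, and $P(\mathcal A)\le h$ by Markov's inequality. For a beam within trace distance $\epsilon$ of it, these bounds increase by at most $\epsilon(h+B/K)$ and $\epsilon$. Since $\epsilon B/K=O(e^{-\eta\Lambda})$,
\begin{equation}
P(\hat n<m)\le\epsilon+\bar S+2h+\frac{\epsilon B}K=\epsilon+o(1).
\end{equation}
Thus $\mu\ge[1-\epsilon-o(1)]\,m$. Inserting Eq.~(\ref{m0}) and letting $\eta\to0$ proves Eq.~(\ref{low}).

These results do not contradict the models with $C\propto\mu^4$ \cite{Baker,Ostrowski23,Ostrowski25}, whose individual correlation functions may be close to ideal. They show that the states of those beams are not close to ideal. Since Eq.~(\ref{low}) holds for every fixed $\epsilon<1$, any family of sources with this scaling can be told from the ideal beam within one coherence time, with an error probability that tends to zero. Even the textbook laser, with $C\simeq8\mu^2$ \cite{Wiseman99}, exceeds Eq.~(\ref{quad}), so its beam cannot be exactly ideal.

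For a sense of scale, take the $5\times10^5$ atoms and the output coupling rate of about $10\,{\rm s}^{-1}$ quoted in Ref.~\cite{Kohl}. A pumped source with this atom number and flux could in principle emit an exactly ideal beam with $\ell/2\pi\simeq3\,\mu$Hz, and no narrower one. At the same flux, an ideal beam of width 700\,Hz needs a mean of only 33.5 stored atoms. We do not propose an implementation of Eq.~(\ref{model}). The sharp constant at finite tolerance also remains open: for small $\epsilon$ and $\Lambda\ll R$, the constants in Eqs.~(\ref{up}) and (\ref{low}) differ by a factor of about four.

In conclusion, the linewidth of an ideal beam obeys $\ell\ge F/\langle\hat n^2\rangle$ for every source without an external phase reference, and a single mode with constant gain and quadratic loss attains this limit. For this beam the Schawlow-Townes scaling is the ultimate one. A fixed tolerance over one coherence time raises the attainable coherence to order $\mu^4/\ln^2\mu$, and no further. The derivations apply equally to atoms and to photons.

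\end{document}
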